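\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\QS}{\mathfrak{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Linear equations over quantum symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A finite Gr\"obner basis solves the word problem of an algebra, but in general
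it does not solve linear equations over it. We prove that the algebra of Wang's
quantum symmetric group is coherent, and that each of its finitely presented
modules has a decidable word problem. In particular, every finitely generated
one-sided ideal has finitely generated syzygies and a decidable membership
problem. The same holds for the free orthogonal quantum groups. The proofs rest
on an isoperimetric inequality for linear subspaces, and on the fact that the
growth constant of a finitely presented module lies in a fixed quadratic field.
\end{abstract}

\maketitle

\section{Introduction}

Over a commutative polynomial ring, Gr\"obner bases do much more than decide
equality modulo an ideal. They solve systems of linear equations, see
\cite[Chapter 15]{Eis}. Two facts are responsible for this: the kernel of a
matrix is finitely generated, and membership in its image is decidable. For a
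general algebra the first property is called \emph{coherence}, and the second
is the \emph{word problem for finitely presented modules}.

Free associative algebras have both properties \cite{Cohn}. For their factor
algebras, neither is implied by a finite Gr\"obner basis. The group algebra of
the direct product of two free groups of rank two has such a basis. Yet it is
not coherent \cite{Bieri}, and Mihailova's subgroup \cite{Mih} yields a finitely
generated left ideal with undecidable membership problem.

We study these questions for the algebra $\QS_n$ of the quantum symmetric group
\cite{Wang}. Schmitz and Wack \cite{SW} gave a finite Gr\"obner basis for its
relations, and thereby solved the word problem of $\QS_n$ itself. Their theorem
cannot be extended to finitely generated \emph{two-sided} ideals of $\QS_n$.
Indeed, the algebra of a finitely presented group generated by $m$ involutions
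is a factor of $\QS_{2m}$ by such an ideal, and its word problem can be
undecidable \cite{Slo}. Even the existence of quantum symmetries of a graph is
undecidable \cite{DS}. We show that the theorem does extend to all finitely
generated \emph{one-sided} ideals, and more generally to all finitely presented
modules. We also show that $\QS_n$ is coherent. To our knowledge, neither
statement was known for any $n\geq 5$.

The closest earlier results concern other classes of algebras. Piontkovski
studied linear equations over graded algebras \cite{Pio05} and proved graded
coherence of regular algebras of dimension two \cite{Pio08}; see \cite{Min} for
preprojective algebras. Jaikin-Zapirain and Linton \cite{JL} proved coherence of
one-relator group algebras in characteristic zero, which have global dimension
at most two. From them we take the idea of first bounding the size of a second
syzygy and then deducing that it is finitely generated. The algebra $\QS_n$ is
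generated by idempotents, has exponential growth for $n\geq5$, and is
Calabi--Yau of dimension three \cite{BFG}. In the last respect it resembles the
group algebra of a closed aspherical $3$-manifold, and its coherence can be read
as a quantum counterpart of Scott's theorem \cite{Scott}.

Our main tool is isoperimetry for linear subspaces of an algebra, a subject
studied in connection with amenability \cite{Elek,DAd}. Non-amenability is not
enough for our purpose. We need the exact expansion factor and the order of the
next term.

Section~\ref{sec:main} states the results. Section~\ref{sec:qs} recalls the two
facts about quantum symmetric groups that we use, and Section~\ref{sec:primer}
describes the leading forms of $\QS_n$. Section~\ref{sec:iso} contains the
isoperimetric estimates. The main theorem is proved in
Section~\ref{sec:proof} and carried over to free orthogonal quantum groups in
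Section~\ref{sec:orth}.

\subsection{The main result}\label{sec:main}

Let $\K$ be a subfield of $\C$, and let $\QS_n$ be the $\K$-algebra with
generators $u_{ij}$, $1\leq i,j\leq n$, and relations
\begin{equation}\label{eq:rel}
 u_{ij}u_{ik}=\delta_{jk}u_{ij},\qquad u_{ji}u_{ki}=\delta_{jk}u_{ji},\qquad
 \sum_{j}u_{ij}=\sum_{j}u_{ji}=1 .
\end{equation}
Modules are left modules unless stated otherwise. Reversing words is an
anti-automorphism of $\QS_n$, so all results hold for right modules too.

\begin{theorem}\label{thm:main}
Let $n\geq1$.
\begin{enumerate}[i)]
\item The algebra $\QS_n$ is coherent: the kernel of every module homomorphism
$\QS_n^a\to\QS_n^b$ is finitely generated.
\item If $\K$ is computable, then every finitely presented $\QS_n$-module has a
decidable word problem. That is, for every finitely generated submodule
$I\subseteq\QS_n^b$ there is an algorithm deciding membership in $I$.
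\end{enumerate}
\end{theorem}

Every finitely generated subfield of $\C$ is computable. If a linear system is
known to be solvable, a solution can be found by enumeration. Hence we obtain
the following.

\begin{corollary}
Let $\K$ be computable. For every matrix $T$ over $\QS_n$ there is an algorithm
which, given a row $y$, decides whether $xT=y$ is solvable, and if so returns
the set of all solutions in the form $x_0+\QS_nz_1+\dots+\QS_nz_m$.
\end{corollary}

These algorithms use finitely many data attached to $I$ or $T$. We do not claim
that the data can be computed from a presentation.

Two ingredients of the proof are of independent interest. Let $n\geq 5$, and
define $\theta>2$ and $\lambda$ by
\[
 \theta+\theta^{-1}=n-2,\qquad \lambda=\theta^2 .
\]
Let $F_d\subseteq\QS_n$ be the span of the words of length at most $d$, and
write $F_d^b=(F_d)^{\oplus b}$. The \emph{degree} of $0\neq x\in\QS_n^b$ is the
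least $d$ with $x\in F_d^b$.

\begin{theorem}\label{thm:iso}
Let $n\geq5$ and $c=\theta/n$. Every finite-dimensional subspace
$U\subseteq\QS_n^b$ satisfies
\[
 \dim F_1U\ \geq\ \lambda\dim U+c\cdot\#\{\deg x\mid 0\neq x\in U\}.
\]
For the balls $U=F_d^b$ the reverse inequality holds, with $c$ replaced by a
constant independent of $d$.
\end{theorem}

\begin{theorem}\label{thm:growth}
Let $n\geq5$, let $M=\QS_n^b/I$ be finitely presented, and let $F_dM$ be the
image of $F_d^b$. Then the \emph{growth constant}
$e(M)=\lim_{d}\lambda^{-d}\dim F_dM$ exists and lies in
$\Q(\theta)=\Q(\sqrt{n(n-4)})$.
\end{theorem}

\section{Quantum symmetric groups}\label{sec:qs}

We first dispose of the small sizes.

\begin{remark}\label{rem:small}
For $n\leq3$ the algebra $\QS_n$ is finite-dimensional. After a rational linear
change of generators, $\QS_4$ is generated by nine elements which pairwise
commute or anticommute \cite{BB}. Their squares are central, so $\QS_4$ is a
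finitely generated module over a polynomial ring acting centrally. For $n\leq4$,
Theorem~\ref{thm:main} therefore follows from commutative algebra.
\end{remark}

From now on $n\geq5$ and $A=\QS_n$. The letter $C$ denotes positive constants
which depend only on $n$, unless stated otherwise. Put $q=\sqrt\theta$, so that
$q+q^{-1}=\sqrt n$, and let
\[
 [m]=\frac{q^m-q^{-m}}{q-q^{-1}},\qquad d_k=[2k+1].
\]
Then $d_0=1$, $d_1=n-1$ and $d_{k+1}=(n-2)d_k-d_{k-1}$. With
$\gamma=1+\theta^{-1}\leq2$,
\begin{equation}\label{eq:dk}
 d_{k+1}-\theta d_k=\gamma\theta^{-k},\qquad \theta^k\leq d_k\leq C\theta^k .
\end{equation}
The number $\theta$ is a quadratic irrational with conjugate $\theta^{-1}$.
For integers $v,v'$ that are not both zero, the norm of $v'-\theta v$ is a
non-zero integer, so
\begin{equation}\label{eq:norm}
 |v'-\theta v|\cdot|v'-\theta^{-1}v|\geq1 .
\end{equation}

\begin{theorem}[Banica \cite{Ban99}]\label{thm:banica}
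The irreducible representations of the quantum symmetric group can be numbered
$r_0=1,r_1,r_2,\dots$ so that $u\cong r_0\oplus r_1$ and
$r_1\otimes r_k\cong r_{k-1}\oplus r_k\oplus r_{k+1}$ for $k\geq1$.
\end{theorem}

Thus $r_k$ has dimension $d_k$ and occurs in $u^{\otimes d}$ for $k\leq d$.
Coefficients of inequivalent irreducible representations are linearly
independent, and $\dim F_d$ does not depend on $\K$. Hence
\begin{equation}\label{eq:pw}
 \dim F_d\geq d_0^2+\dots+d_d^2 .
\end{equation}

\begin{theorem}[Bichon--Franz--Gerhold {\cite[Theorem 1.1 and Section 2.2]{BFG}}]
\label{thm:cy}
Let $\K=\C$. Then $A$ is Calabi--Yau of dimension three. That is, $A$ has a
resolution of length three by finitely generated projective bimodules, and the
bimodule $\Ext^i_{A\otimes A^{\mathrm{op}}}(A,A\otimes A)$ is zero for $i\neq3$
and isomorphic to $A$ for $i=3$.
\end{theorem}

We use this in the following form. For a right module $N$ and a left module $M$
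consider
\[
 \partial:N\otimes M\to(N\otimes M)^{n^2},\qquad
 y\otimes m\mapsto(yu_{ij}\otimes m-y\otimes u_{ij}m)_{i,j},
\]
with tensor products over the field. For $N=A$ this is a map of free left
modules. We denote its cokernel by $\Omega(M)$.

\begin{lemma}\label{lem:res}
Let $\K=\C$. Every module $M$ has a projective resolution
\[
 0\to A\otimes M\xrightarrow{\ \partial\ }(A\otimes M)^{n^2}\to Q_1\to Q_0\to M\to0 .
\]
In particular, $\Omega(M)$ embeds in a projective module, and $\Tor_3^A(N,M)$ is
the kernel of $\partial$ on $N\otimes M$.
\end{lemma}

\begin{proof}
The kernel of the multiplication $A\otimes A\to A$ is generated as a bimodule by
the elements $u_{ij}\otimes1-1\otimes u_{ij}$. By Theorem~\ref{thm:cy} and
Schanuel's lemma, the presentation $(A\otimes A)^{n^2}\to A\otimes A\to A$
extends to a resolution of length three by finitely generated projective
bimodules. By Theorem~\ref{thm:cy} its dual is again a resolution of $A$. After
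exchanging the two tensor factors, the leftmost map of the dual is $\partial$
for $N=M=A$, up to sign. The dual resolution splits as a complex of right
modules, so it remains exact under $-\otimes_AM$.
\end{proof}

\section{Primer on leading forms}\label{sec:primer}

The leading forms of the relations \eqref{eq:rel} constrain the two indices of
$u_{ij}$ separately. Each index is governed by the graded algebra
\[
 B=\K\langle x_1,\dots,x_n\rangle/(x_1^2,\dots,x_n^2,\ x_1+\dots+x_n).
\]
We split multiplication by $B_1$ into two \emph{half steps}. These are the
reflection functors of \cite{BGP} for the star with $n$ leaves, and $B$ is a
corner of its preprojective algebra. We prove what we need directly.

Put $B_{-1}=P_{-1}=0$ and, for $k\geq0$,
\[
 P_{2k}=B_k,\qquad P_{2k+1}=\bigoplus_{i=1}^nB_k/x_iB_{k-1}.
\]
Let $Y\neq0$ be a finite-dimensional vector space.

\begin{definition}
For even $h$, a \emph{block subspace} of $P_h\otimes Y$ is any subspace $U$, and
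we put $XU=U^{\oplus n}$ and $|U|=\dim U$. For odd $h$, a block subspace is a
direct sum $U$ of subspaces of the $n$ summands, and we put $XU=U$ and
$|U|=\dim U/\sqrt n$.
\end{definition}

For $h\geq 0$ there are exact sequences
\[
 P_{h-1}\xrightarrow{\ \iota\ }XP_h\xrightarrow{\ \pi\ }P_{h+1}\to0 .
\]
For even $h$, the map $\pi$ is the quotient map and $\iota((b_i)_i)=(x_ib_i)_i$.
For odd $h$, we have $\pi((b_i)_i)=\sum_ix_ib_i$ and $\iota$ is the diagonal
map; here exactness restates the presentation of $B$. For a block subspace $U$
define the block subspaces
\[
 U^+=\pi(XU),\qquad U^-=\iota^{-1}(XU).
\]
The definitions give $V^+\subseteq U\Leftrightarrow V\subseteq U^-$. In
particular $U^{-+}\subseteq U\subseteq U^{+-}$. For even $h$ we have
$U^{++}=B_1U$. Finally put $\eps(U)=|U^+|-q|U|$, which is zero for $h=-1$.

\begin{lemma}\label{lem:half}
The maps $\iota$ are injective. Every block subspace $U\subseteq P_h\otimes Y$,
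$h\geq0$, satisfies:
\begin{enumerate}[i)]
\item $|U^+|+|U^-|=(q+q^{-1})|U|$, and hence $\eps(U)=q^{-1}|U|-|U^-|$;
\item $q\eps(U)=\eps(U^-)+|U|-|U^{-+}|\geq\eps(U^-)\geq0$;
\item $|U^+|/|P_{h+1}|\geq|U|/|P_h|$;
\item $\eps(U^+)\leq q^{-1}\eps(U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $h$. Suppose that $\iota:P_{h-1}\to XP_h$ is injective, as
it is for $h=0$. Then $\dim U^++\dim U^-=\dim XU$, which is i). The identity in
ii) follows from i), and $\eps(U^-)\geq0$ by induction. For iii) let
$t=|U|/|P_h|$. Induction and $U^{-+}\subseteq U$ give $|U^-|\leq t|P_{h-1}|$.
Applying i) to $U$ and to $P_h$, we obtain $|U^+|\geq t|P_{h+1}|$. The kernel
$V$ of $\iota:P_h\to XP_{h+1}$ is a block subspace with $V^+=0$, so $V=0$
because $\eps(V)\geq0$. This completes the induction. Lastly,
$\eps(U^+)=q^{-1}|U^+|-|U^{+-}|\leq q^{-1}|U^+|-|U|$, which is iv).
\end{proof}

Part i) gives $|P_h|=[h+1]$, so $\dim B_k=d_k$.

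\begin{lemma}\label{lem:erosion}
Let $W\subseteq B_{d+1}\otimes Y$ be a subspace. For $0\leq k\leq d+1$ let
\[
 U_k=\{y\in B_k\otimes Y\mid B_{d+1-k}\,y\subseteq W\}.
\]
\begin{enumerate}[i)]
\item The sequence $\theta^k(\dim U_{k+1}-\theta\dim U_k)$, $0\leq k\leq d$, is
non-negative and non-decreasing.
\item If $k\leq d$ and $U_k\subseteq V\subseteq B_k\otimes Y$, then
\[
 \dim\big((B_1V+U_{k+1})/U_{k+1}\big)\geq\theta^{-1}(1-\lambda^{k-d})\dim(V/U_k).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $t=2d+2$, $J_t=W$ and $J_{h-1}=J_h^-$, so that $J_{2k}=U_k$. By
Lemma~\ref{lem:half}, the sequence $q^h\eps(J_h)$ is non-negative and
non-decreasing, and $|J_h|-q|J_{h-1}|=q\eps(J_h)$. Hence
\[
 \dim U_{k+1}-\theta\dim U_k=q\eps(J_{2k+2})+q^2\eps(J_{2k+1}),
\]
which proves i).

For ii) put $V_{2k}=V$, $V_{h+1}=V_h^++J_{h+1}$ and $v_h=|V_h|-|J_h|\geq0$. For
$2k<h<t$ we have $v_{h+1}\leq|V_h^+|-|J_h^+|$ and $v_{h-1}\leq|V_h^-|-|J_h^-|$.
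Therefore $v_{h+1}+v_{h-1}\leq(q+q^{-1})v_h$. Descending induction, starting
from $v_t\geq0$, gives $[t-h+1]v_h\geq[t-h]v_{h-1}$. Thus
\[
 v_{2k+2}\geq\frac{[2d-2k]}{[2d-2k+2]}\,v_{2k}
 \geq\theta^{-1}(1-\lambda^{k-d})\,v_{2k}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:gr}
The graded algebra $\gr A=\bigoplus_kF_k/F_{k-1}$ is isomorphic to the Segre
product $\bigoplus_kB_k\otimes B_k$, via $u_{ij}\mapsto x_i\otimes x_j$.
\end{proposition}

\begin{proof}
Identify words of length $k$ in the $u_{ij}$ with pairs of words of length $k$
in the $x_i$, and impose the relations of $B$ on each member of the pair. This
presents the Segre product by the relations $u_{ij}u_{ik}=u_{ji}u_{ki}=0$ and
$\sum_ju_{ij}=\sum_ju_{ji}=0$. These hold in $\gr A$. So the Segre product maps
onto $\gr A$, and the map is injective by \eqref{eq:pw}.
\end{proof}

Fix $b\geq1$ and write $E_{k,l}=B_k\otimes B_l\otimes\K^b$. For a subspace
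$V\subseteq E_{k,l}$ let
\[
 LV=\sum_i(x_i\otimes1)V\subseteq E_{k+1,l},\qquad
 RV=\sum_j(1\otimes x_j)V\subseteq E_{k,l+1}.
\]
The operations $L$ and $R$ commute. Lemma~\ref{lem:half} and \eqref{eq:dk} give
\begin{align}
 \dim LV&\geq\theta\dim V,\label{eq:expand}\\
 \codim LV&\leq\frac{d_{k+1}}{d_k}\codim V\leq(\theta+2\lambda^{-k})\codim V,
 \label{eq:codim}
\end{align}
and the same holds for $R$, with $l$ in place of $k$.

\begin{definition}
The \emph{excess} of a subspace $V\subseteq E_{k,k}$, and that of a
finite-dimensional subspace $U$ of an $A$-module, are
\[
 \psi(V)=\dim LRV-\lambda\dim V,\qquad \Psi(U)=\dim F_1U-\lambda\dim U .
\]
\end{definition}

For $U\subseteq A^b$ let $\gr_kU$ be the image of $U\cap F_k^b$ in
$F_k^b/F_{k-1}^b=E_{k,k}$. Since $\gr_{k+1}(F_1U)\supseteq LR\gr_kU$, every
finite-dimensional $U\subseteq A^b$ satisfies
\begin{equation}\label{eq:filtered}
 \Psi(U)\geq\sum_k\psi(\gr_kU)\geq0 .
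\end{equation}
By \eqref{eq:dk} we have $\psi(E_{k,k})=b(d_{k+1}^2-\theta^2d_k^2)\leq Cb$, and
hence
\begin{equation}\label{eq:ball}
 \Psi(F_d^b)=b+\sum_{k\leq d}\psi(E_{k,k})\leq Cb(d+1).
\end{equation}
More generally, any elements $g_1,\dots,g_a$ of any module satisfy
\begin{equation}\label{eq:image}
 \Psi(F_dg_1+\dots+F_dg_a)\leq Ca(d+1).
\end{equation}
Indeed, let $Z_d\subseteq F_d^a$ be the space of relations among the $g_i$. The
left side equals $\Psi(F_d^a)-(\dim Z_{d+1}-\lambda\dim Z_d)$, and the bracket
is at least $\Psi(Z_d)\geq0$.

\section{Isoperimetric inequalities}\label{sec:iso}

We prove three statements about the excess. It is bounded away from zero, it
increases when a small part of $E_{d,d}$ is removed, and subspaces of bounded
excess have algebraic limiting densities.

\subsection{Non-zero subspaces}

\begin{proposition}\label{prop:gap}
Every non-zero subspace $U\subseteq E_{k,k}$ has $\psi(U)\geq c=\theta/n$.
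\end{proposition}

\begin{proof}
We use half steps in both factors. A block subspace of
$P_h\otimes P_{h'}\otimes\K^b$ is a direct sum of subspaces of its $1$, $n$ or
$n^2$ summands. Its size $|U|$ is its dimension, divided by $\sqrt n$ once for
each odd number among $h,h'$. Lemma~\ref{lem:half} applies in either factor,
summand by summand in the other one. This gives operations $U^{\pm_1}$,
$U^{\pm_2}$ and numbers $\eps_1(U),\eps_2(U)\geq0$, and $+_1$ commutes with
$+_2$. Sizes lie in $n^{-1}\Z$ if $h+h'$ is even and in $n^{-1/2}\Z$ if it is
odd. So two sizes with the same value of $h+h'$ are equal if they differ by less
than $1/n$.

We claim that $\max(\eps_1(U),\eps_2(U))\geq1/(qn)$ for all non-zero block
subspaces. Take a counterexample $U$ with $h$ minimal. Then
$|U^{+_1}|=|U^{+_2}|$, so $\eps_1(U)=\eps_2(U)=:\eps$. Let $U'=U^{-_1}$. By
Lemma~\ref{lem:half} ii), $|U|-|(U')^{+_1}|\leq q\eps<1/n$. Hence
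$U=(U')^{+_1}$, and in particular $h\geq1$. The space $V=(U')^{+_2}$ lies at the
position $(h-1,h'+1)$ and satisfies $V^{+_1}=U^{+_2}$. Therefore
\[
 |U|-q\eps=q|U'|\leq|V|\leq q^{-1}|U^{+_2}|=|U|+q^{-1}\eps ,
\]
and so $|V|=|U|$. It follows that $\eps_1(V)=|U^{+_2}|-q|U|=\eps$. By
Lemma~\ref{lem:half} iv),
\[
 \eps_2(V)\leq q^{-1}\eps_2(U')=q^{-1}(|V|-q|U'|)=\eps .
\]
Thus $V$ is a counterexample with smaller $h$, and the claim follows.

Finally, for $U\subseteq E_{k,k}$ and $i=1,2$ we have
$\dim LRU\geq q^3|U^{+_i}|=\lambda\dim U+q^3\eps_i(U)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
Combine Proposition~\ref{prop:gap} with \eqref{eq:filtered} and \eqref{eq:ball}.
\end{proof}

\subsection{Subspaces of small codimension}

The next lemma transports bounds for $R$ along $L$.

\begin{lemma}\label{lem:transfer}
Let $U\subseteq V\subseteq E_{k,l}$ and $\sigma\in\mathbb R$. Suppose that
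\[
 \dim RV-\dim RV'\leq\sigma(\dim V-\dim V')\qquad
 \text{whenever }U\subseteq V'\subseteq V .
\]
Then every subspace $W\subseteq E_{k+1,l}$ containing $LU$ satisfies
\[
 \dim R(W+LV)-\dim RW\leq\sigma(\dim(W+LV)-\dim W).
\]
\end{lemma}

\begin{proof}
Write $x_i$ for $x_i\otimes1$. We add the spaces $x_iV$ to $W$ one at a time, so
it suffices to treat $W+x_iV$. Let $V'=\{v\in V\mid x_iv\in W\}\supseteq U$.
Multiplication by $x_i$ induces an isomorphism $V/V'\to(W+x_iV)/W$ and a
surjection $RV/RV'\to R(W+x_iV)/RW$.
\end{proof}

\begin{proposition}\label{prop:dual}
Let $\rho=1/(16\lambda)$ and $c'=1/(4\theta)$. If $U\subseteq E_{d,d}$ and
$0<\codim U\leq\rho\lambda^d$, then $\psi(U)\geq\psi(E_{d,d})+c'$.
\end{proposition}

\begin{proof}
We have to bound
\[
 \Delta=\psi(U)-\psi(E_{d,d})=\lambda\codim U-\codim LRU
\]
from below. If $LU=E_{d+1,d}$, then $\Delta\geq\lambda$. Otherwise let
$U_k\subseteq E_{k,d}$ be the spaces of Lemma~\ref{lem:erosion} for $W=LU$. The
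space $U_d$ is proper, contains $U$ and has $LU_d=LU$. So we may assume that
$U=U_d$. Put
\[
 w=\codim U,\qquad \delta_L=\theta w-\codim LU,\qquad\delta_R=\theta w-\codim RU .
\]
By \eqref{eq:codim} and $\theta>2$,
\[
 \Delta\geq\theta\delta_L-2\lambda^{-d}\codim LU\geq\theta(\delta_L-4\rho),
\]
and likewise for $\delta_R$. Put $\eta=8\rho=1/(2\lambda)$. It suffices to show
that $\delta_L\leq\eta$ implies $\delta_R\geq\eta$.

Assume $\delta_L\leq\eta$ and let $w_k=\codim U_k$. By
Lemma~\ref{lem:erosion} i) and \eqref{eq:dk}, the sequence
$\theta^k(\theta w_k-w_{k+1})$ is non-decreasing, so it is bounded by
$\theta^d\eta$. Dividing by $\theta^{2k+1}$ and summing gives
\[
 w_k\leq\theta^{k-d}w+\theta^{d-k}\eta .
\]
Since $1\leq w/\eta\leq\lambda^d$, we can choose $0\leq k\leq d$ with
$\theta^{d-k}\leq\sqrt{w/\eta}<\theta^{d-k+1}$. Then
$w_k\leq\omega:=2\theta\sqrt{w\eta}$.

Let $V$ be a proper subspace of $E_{k,d}$ containing $U_k$. Put $v=\codim V$ and
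$v'=\codim RV$, so that $0<v\leq\omega$. If $v'\geq\theta v$, then
\eqref{eq:norm} and \eqref{eq:codim} give
\[
 \frac1{2\theta v}\leq\frac1{v'}\leq v'-\theta v\leq2\lambda^{-d}v .
\]
This is impossible, because
$v^2\leq\omega^2\leq2\rho\lambda^d<\lambda^d/(4\theta)$. So $v'<\theta v$, and
\eqref{eq:norm} gives $\theta v-v'\geq1/(\theta v)\geq v/(\theta\omega^2)$.
We have shown that
\[
 \codim RV\leq\sigma\codim V,\qquad\sigma=\theta-\frac1{\theta\omega^2},
\]
for all $V\supseteq U_k$. By Lemma~\ref{lem:transfer}, applied to
$U_k\subseteq E_{k,d}$, the same holds for all subspaces containing $U_{k+1}$.
Continuing in this way we reach $U_d=U$. Hence
$\delta_R\geq w/(\theta\omega^2)=1/(2\theta)\geq\eta$.
\end{proof}

\subsection{Subspaces of bounded excess}

\begin{proposition}\label{prop:rational}
Suppose that for infinitely many $d$ we are given a subspace
$U=U^{(d)}\subseteq E_{d,d}$, such that $\psi(U)\leq C_0$ and
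$\lambda^{-d}\dim U\to\beta$. Then $\beta\in\Q(\theta)$.
\end{proposition}

We approximate $U$ at every scale $k$ by a subspace whose numerical invariants
lie in a lattice. The approximation is a term of a Harder--Narasimhan filtration
\cite{HN}, and the last step is a familiar argument about Pisot numbers.

\begin{proof}
\emph{Step 1: the spaces $U_k$.} Fix $d$, and let $U_k\subseteq E_{k,d}$ be the
spaces of Lemma~\ref{lem:erosion} for $W=LU$. Replacing $U$ by $U_d$ does not
change $LRU$. Since $\psi(U_d)\geq0$, it raises the dimension by at most $C_0$.
So we may assume that $U=U_d$. Put $r(V)=\dim RV-\theta\dim V\geq0$. By
\eqref{eq:expand}, both $r(U)$ and $\dim LU-\theta\dim U$ are at most $C_0$.
For $k\leq d$ let
\[
 a_k=\theta^{k-d}\dim U_k,\qquad c_k=\theta^{k-d}(\dim U_{k+1}-\theta\dim U_k).
\]
Then $0\leq c_0\leq\dots\leq c_d\leq C_0$ by Lemma~\ref{lem:erosion} i). A
telescoping sum gives
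\begin{equation}\label{eq:ak}
 a_k=\lambda^{k-d}\dim U-\theta^{-1}\sum_{j=k}^{d-1}\lambda^{k-j}c_j
 \ \geq\ \lambda^{k-d}a_d-C_0 .
\end{equation}

\emph{Step 2: hulls.} For $s\geq0$ let $m_k(s)$ be the minimum of
\[
 r(V)+s\lambda^{-d}\dim(V/U_k),\qquad U_k\subseteq V\subseteq E_{k,d}.
\]
Let $H_k(s)$ be a minimizer of largest dimension, and put
\[
 y_k(s)=\theta^{k-d}\dim(H_k(s)/U_k),\qquad f(s)=\lambda^{-d}y_d(s).
\]
The function $m_k$ is a minimum of finitely many affine functions. So $y_k$ is
non-increasing, and $m_k'=\theta^{-d-k}y_k$ outside a finite set. In particular
\begin{equation}\label{eq:int}
 \int_0^\infty f(s)\,ds\leq r(U)\leq C_0 .
\end{equation}
For $k<d$ apply Lemma~\ref{lem:transfer} to $U_k\subseteq H_k(s)$, with
$\sigma=\theta-s\lambda^{-d}$ and $W=H_{k+1}(s)$. It shows that
$H_{k+1}(s)+LH_k(s)$ is again a minimizer. Hence $LH_k(s)\subseteq H_{k+1}(s)$,
and Lemma~\ref{lem:erosion} ii) gives
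\begin{equation}\label{eq:mono}
 y_{k+1}(s)\geq(1-\lambda^{k-d})\,y_k(s).
\end{equation}
By \eqref{eq:expand} we also have $a_d+y_d(s)\geq\lambda^{d-k}(a_k+y_k(s))$.
Together with \eqref{eq:ak} this yields
\begin{equation}\label{eq:ybound}
 y_k(s)\leq\lambda^kf(s)+C_0 .
\end{equation}
Moreover $m_k(0)\leq r(E_{k,d})\leq Cb\,\theta^{k-d}$. Integrating
\eqref{eq:ybound}, we find for $s\leq\lambda^k$
\begin{equation}\label{eq:conj}
 0\leq\theta^{d-k}r(H_k(s))\leq\theta^{d-k}m_k(s)\leq Cb+2C_0 .
\end{equation}
Next we show that, for $0<s<s'\leq\lambda^d$,
\begin{equation}\label{eq:jump}
 y_k(s)=y_k(s')\qquad\text{or}\qquad
 y_k(s)-y_k(s')\geq\sqrt{\lambda^k/(\theta s')} .
\end{equation}
Let $v=\dim H_k(s)-\dim H_k(s')$ and $v'=\dim RH_k(s)-\dim RH_k(s')$, and
suppose that $v>0$. Minimality of the two spaces gives
$0<\theta v-v'\leq s'\lambda^{-d}v\leq v$. By \eqref{eq:norm} we have
$\theta v-v'\geq1/(\theta v)$. Hence $v^2\geq\lambda^d/(\theta s')$, which is
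\eqref{eq:jump}.

\emph{Step 3: the limit $d\to\infty$.} Choose $0<\kappa\leq1$ with
$(\theta\kappa)^{-1/2}>C_0+1$, and let $s_j=\kappa\lambda^j$. For fixed $j,k$
the numbers $a_k$, $c_k$, $y_k(s_j)$ and $f(s_j)$ are bounded in $d$. Pass to a
subsequence along which all of them converge, and mark the limits with a bar.

As $f$ is non-increasing, \eqref{eq:int} gives
$\sum_{j\geq1}(s_j-s_{j-1})\bar f(s_j)\leq C_0$. So $\lambda^j\bar f(s_j)\to0$.
By \eqref{eq:ybound}, $\bar y_k(s_{k-1})\leq C_0+1$ for all large $k$. The
second alternative in \eqref{eq:jump} is then excluded for $s=s_{k-1}$ and
$s'=s_k$. With \eqref{eq:mono} we get
\[
 \bar y_k(s_k)=\bar y_k(s_{k-1})\geq\bar y_{k-1}(s_{k-1}).
\]
So $\bar y_k(s_k)$ is bounded and eventually non-decreasing, and it converges as
$k\to\infty$. The same holds for $\bar c_k$. By \eqref{eq:ak}, the sequence
$\bar a_k-\beta\lambda^k$ converges too.

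\emph{Step 4: integrality.} Let $H=H_k(s_k)$ and
\[
 \xi_k=\theta^{k-d}(\dim RH-\theta^{-1}\dim H)
 =(\theta-\theta^{-1})(a_k+y_k(s_k))+\theta^{k-d}r(H).
\]
This is an element of $\Z[\theta]$ with Galois conjugate $\theta^{d-k}r(H)$. By
\eqref{eq:conj} the conjugate is bounded independently of $d$ and $k$, and
$\theta^{k-d}r(H)\to0$ as $d\to\infty$. The two real embeddings make
$\Z[\theta]$ a lattice in $\mathbb R^2$. So a convergent sequence in
$\Z[\theta]$ with bounded conjugates is eventually constant. Hence the numbers
\[
 \bar\xi_k=(\theta-\theta^{-1})(\bar a_k+\bar y_k(s_k))
\]
lie in $\Z[\theta]$ and have bounded conjugates. By Step 3, the sequence
$\bar\xi_k-(\theta-\theta^{-1})\beta\lambda^k$ converges. Therefore
$\bar\xi_{k+1}-\lambda\bar\xi_k$ converges, and it is eventually equal to some
$\zeta\in\Z[\theta]$. Thus $\lambda^{-k}(\bar\xi_k+\zeta/(\lambda-1))$ is
eventually a constant in $\Q(\theta)$. This constant is
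$(\theta-\theta^{-1})\beta$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Section~\ref{sub:coh} derives coherence from Theorem~\ref{thm:iso}.
Section~\ref{sub:growth} proves Theorem~\ref{thm:growth} and controls the
submodules with growth constant zero. Section~\ref{sub:alg} assembles the
algorithm.

\subsection{Coherence}\label{sub:coh}

In this subsection $\K=\C$, except in Proposition~\ref{prop:coh}.

\begin{lemma}\label{lem:chain}
Let $0=Z_0\subsetneq Z_1\subsetneq\dots\subsetneq Z_r=A^a$ be submodules such
that each $Z_i/Z_{i-1}$ embeds in a flat module. Then $r\leq Ca$.
\end{lemma}

\begin{proof}
Let $Y_{i,d}$ be the image of $Z_i\cap F_d^a$ in $Z_i/Z_{i-1}$. We have
$\dim F_d^a=\sum_i\dim Y_{i,d}$ and $F_1Y_{i,d}\subseteq Y_{i,d+1}$. Hence
$\Psi(F_d^a)\geq\sum_i\Psi(Y_{i,d})$.

Choose $j$ such that all $Y_{i,j}$ are non-zero. Fix $i$, $d\geq j$ and
$0\neq y\in Y_{i,j}$. By Lazard's theorem \cite{Laz}, a flat module containing
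$Z_i/Z_{i-1}$ is a direct limit of finitely generated free modules. One of them
contains a preimage $y'$ of $y$ and a finite-dimensional subspace
$U\supseteq F_{d-j}y'$ which maps onto $Y_{i,d}$. Passing to the images at a
later stage, we may assume that $F_1U$ maps injectively to the limit. Then
$\Psi(U)=\Psi(Y_{i,d})$. By \eqref{eq:expand}, at least $d-j+1$ different
degrees occur in $F_{d-j}y'$. Now Theorem~\ref{thm:iso} and \eqref{eq:ball} give
\[
 rc(d-j+1)\leq\Psi(F_d^a)\leq Ca(d+1).
\]
Let $d$ tend to infinity.
\end{proof}

\begin{corollary}\label{cor:directed}
Let $Z$ be the kernel of a homomorphism $A^a\to A^b$, and suppose that $Z$ is
also a submodule of a module $Y$. Let $Y$ be the directed union of submodules
$Y_\alpha$ such that each $Y/Y_\alpha$ embeds in a flat module. Then
$Z\subseteq Y_\alpha$ for some $\alpha$.
\end{corollary}

\begin{proof}
Otherwise the modules $Z\cap Y_\alpha$ contain arbitrarily long strictly
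increasing chains. Extend such a chain by $0$, $Z$ and $A^a$. Each factor embeds
in $A^a$, in $A^b$ or in some $Y/Y_\alpha$. This contradicts
Lemma~\ref{lem:chain}.
\end{proof}

We will apply the corollary twice inside $\Omega(M)$. For a subspace
$V\subseteq M$ let $\Omega_V$ be the image of $(A\otimes V)^{n^2}$ in
$\Omega(M)$.

\begin{definition}
Let $V\subseteq M$ be finite-dimensional. A \emph{$V$-pocket} is a
finite-dimensional subspace $W\subseteq M$ with $F_1W\subseteq W+V$. A sum of
two $V$-pockets is a $V$-pocket. Let $W_\infty$ be the union of all of them, and
put $\overline V=V+W_\infty$.
\end{definition}

\begin{lemma}\label{lem:pocket}
\begin{enumerate}[i)]
\item The module $\Omega(M)/\Omega_{\overline V}$ is flat.
\item If the $V$-pocket $W$ contains $W_\infty\cap F_1V$, then
$\Omega_{\overline V}/\Omega_{V+W}$ embeds in a projective module.
\end{enumerate}
\end{lemma}

\begin{proof}
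We first show that, for every right module $N$ and every $z\in N\otimes M$,
\begin{equation}\label{eq:support}
 \partial z\in(N\otimes\overline V)^{n^2}\iff z\in N\otimes W_\infty .
\end{equation}
The implication from right to left holds since
$F_1W_\infty\subseteq\overline V$. For the converse write
$z=\sum_\nu y_\nu\otimes m_\nu$ with linearly independent $y_\nu$, and let $W$
be the span of the $m_\nu$. Applying functionals dual to the $y_\nu$ to
$\partial z$ shows that $F_1W\subseteq W+\overline V$. So
$F_1W\subseteq W+W'+V$ for some $V$-pocket $W'$. Then $W+W'$ is a $V$-pocket,
and $W\subseteq W_\infty$.

By \eqref{eq:support}, the module in i) is the cokernel of a map of free modules
\[
 A\otimes(M/W_\infty)\to(A\otimes(M/\overline V))^{n^2}
\]
which is injective after tensoring with any right module. So it is flat.

For ii) let $S=W_\infty/W$. Since $W_\infty\cap V\subseteq W$, we have
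$S\cong\overline V/(V+W)$. Hence the $u_{ij}$ induce linear operators on $S$:
if $u_{ij}w=w'+v$ with $w,w'\in W_\infty$ and $v\in V$, then the class of $w$ is
sent to that of $w'$. The relations of $A$ have degree at most two. So a
relation, evaluated in these operators, sends each class to the class of an
element of $W_\infty\cap F_1V\subseteq W$. Thus $S$ is an $A$-module. By
\eqref{eq:support},
\[
 \Omega_{\overline V}/\Omega_{V+W}
 =\frac{(A\otimes\overline V)^{n^2}}
       {\partial(A\otimes W_\infty)+(A\otimes(V+W))^{n^2}}
 \cong\Omega(S),
\]
and Lemma~\ref{lem:res} applies.
\end{proof}

Let $M_{\mathrm{fin}}$ denote the sum of all finite-dimensional submodules
of $M$.

\begin{proposition}\label{prop:coh}
For every subfield $\K\subseteq\C$ the algebra $A$ is coherent. Moreover,
$M_{\mathrm{fin}}$ is finite-dimensional for every finitely presented
module $M$.
\end{proposition}

\begin{proof}
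Both statements descend from $\C\otimes_\K A$ to $A$, so let $\K=\C$. Let $Z$ be
the kernel and $M$ the cokernel of a homomorphism $A^a\to A^b$. By
Lemma~\ref{lem:res} and Schanuel's lemma, $Z$ is a direct summand of
$\Omega(M)\oplus G$ for a free module $G$. Fix a basis of $G$.

Consider the submodules $\Omega_{\overline V}\oplus G_0$, where $V\subseteq M$
is finite-dimensional and $G_0$ is spanned by finitely many basis elements. By
Lemma~\ref{lem:pocket} i) and Corollary~\ref{cor:directed}, one of them contains
$Z$. It is the directed union of the modules $\Omega_{V+W}\oplus G_0$, with $W$
as in Lemma~\ref{lem:pocket} ii). By Corollary~\ref{cor:directed} again, one of
these contains $Z$. So $Z$ is a direct summand of the finitely generated module
$\Omega_{V+W}\oplus G_0$. This proves coherence.

It follows that $M$ has a resolution by finitely generated free modules. Hence
$\Tor_3^A(-,M)$ commutes with direct products. For a finite-dimensional
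submodule $S\subseteq M$, the dual $S^*$ is a right module. The inclusion of $S$
is a tensor $z_S\in S^*\otimes M$ with $\partial z_S=0$, that is, an element of
$\Tor_3^A(S^*,M)$. So there is a tensor $z\in(\prod_SS^*)\otimes M$ which
projects to every $z_S$. It involves only a finite-dimensional subspace of $M$,
and this subspace contains every $S$.
\end{proof}

\subsection{Growth constants}\label{sub:growth}

Let $I\subseteq A^b$ be any submodule. By \eqref{eq:expand}, the bounded
sequence $\lambda^{-k}\dim\gr_kI$ is non-decreasing. Call its limit $\beta(I)$.
Since $\dim F_d(A^b/I)=\sum_{k\leq d}\codim\gr_kI$, the growth constant exists
and equals
\begin{equation}\label{eq:ebeta}
 e(A^b/I)=\frac{\lambda}{\lambda-1}\big(\beta(A^b)-\beta(I)\big).
\end{equation}
If $I$ comes with generators $g_1,\dots,g_a$, we write
$I_D=F_Dg_1+\dots+F_Dg_a$.

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
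By \eqref{eq:ebeta} it suffices to show that $\beta(I)\in\Q(\theta)$ for every
finitely generated $I$, including $I=A^b$. By \eqref{eq:filtered} and
\eqref{eq:image} we have $\sum_k\psi(\gr_kI_D)\leq Ca(D+1)$. So for each large
$D$ there is a $d\in[D/3,2D/3]$ such that the excess of $U=\gr_dI_D$ is bounded
independently of $D$.

Clearly $\dim U\leq\beta(I)\lambda^d$. Now fix $k$ and choose $j$ with
$I\cap F_k^b\subseteq I_j$. For large $D$ we have $k\leq d$ and $j+d-k\leq D$,
so $U\supseteq(LR)^{d-k}\gr_kI$. Hence
$\lambda^{-d}\dim U\geq\lambda^{-k}\dim\gr_kI$. It follows that
$\lambda^{-d}\dim U\to\beta(I)$, and Proposition~\ref{prop:rational} applies.
\end{proof}

\begin{definition}
A finitely generated module is \emph{slow} if its growth constant is zero.
\end{definition}

This does not depend on the generators. Quotients and finitely generated
submodules of slow modules are slow. So is a finitely generated module which
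becomes slow after dividing by a finite-dimensional submodule.

\begin{lemma}\label{lem:slow}
Let $I\subseteq A^b$ be generated by $a$ elements. Let
$I=I^0\subseteq I^1\subseteq\dots\subseteq I^r\subseteq A^b$ be finitely
generated submodules such that each $I^i/I^{i-1}$ is slow and
infinite-dimensional. Then $r\leq Ca$.
\end{lemma}

\begin{proof}
Choose generators of each $I^i$ by extending those of $I^{i-1}$. We show that
\begin{equation}\label{eq:drop}
 \Psi(I^{i-1}_d)-\Psi(I^i_d)\geq c'd-O(1)\qquad(d\to\infty).
\end{equation}
The lemma follows, because $\Psi(I^r_d)\geq0$ by \eqref{eq:filtered} and
$\Psi(I^0_d)\leq Ca(d+1)$ by \eqref{eq:image}.

Fix $i$. The $m$ new generators define a map $\varphi:A^m\to I^i$. We use the
spaces $E_{k,k}$ with $m$ in place of $b$. Put
\[
 N=\varphi^{-1}(I^{i-1}),\qquad N_d=F_d^m\cap\varphi^{-1}(I^{i-1}_d).
\]
Then $A^m/N\cong I^i/I^{i-1}$ and $F_d^m/N_d\cong I^i_d/I^{i-1}_d$. Also
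$F_1N_d\subseteq N_{d+1}$, and $N$ is the union of the $N_d$. By
\eqref{eq:filtered} and \eqref{eq:ball}, the left side of \eqref{eq:drop} is at
least
\begin{equation}\label{eq:sum}
 \Psi(N_d)-\Psi(F_d^m)\geq
 \sum_{k\leq d}\big(\psi(\gr_kN_d)-\psi(E_{k,k})\big)-m .
\end{equation}
Since $A^m/N$ is slow, there is an $l$ such that
$(d_k/d_l)^2\codim\gr_lN\leq\rho\lambda^k$ for all $k\geq l$. Choose $j$ with
$N\cap F_l^m\subseteq N_j$, and let $l\leq k\leq d-j$. Then
$\gr_kN_d\supseteq(LR)^{k-l}\gr_lN$, so $\codim\gr_kN_d\leq\rho\lambda^k$ by
\eqref{eq:codim}. This codimension is not zero. Otherwise $\gr_kN=E_{k,k}$, the
same would hold in all higher degrees, and $A^m/N$ would be finite-dimensional.
By Proposition~\ref{prop:dual}, the $k$-th summand in \eqref{eq:sum} is at least
$c'$. The remaining $l+j$ summands are each at least $-Cm$. This proves
\eqref{eq:drop}.
\end{proof}

\subsection{The algorithm}\label{sub:alg}

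Let $\K$ be computable. Normal forms for the Gr\"obner basis of \cite{SW} are
compatible with the degree. They allow us to compute $\dim\gr_kI_D$ from $k$,
$D$ and the generators of $I$. Alternatively, the proof of
Proposition~\ref{prop:gr} shows that $F_d$ is the span of the words of length at
most $d$ modulo the multiples of degree at most $d$ of the relations
\eqref{eq:rel}.

An equation that holds in a finitely presented module can be verified by a
finite search. So we need a search which verifies that an element is not zero.
As in Kuznetsov's algorithm for simple groups \cite{Kuz}, we divide by the
element and wait until the module visibly shrinks.

\begin{lemma}\label{lem:alg1}
Let $M=A^b/I$ be finitely presented and without non-zero slow submodules. Then
$M$ has a decidable word problem.
\end{lemma}

\begin{proof}
Let $x\in F_j^b$ have image $\bar x\neq0$ in $M$. Then $A\bar x$ is not slow,
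and
\[
 \dim F_d(M/A\bar x)\leq\dim F_dM-\dim F_{d-j}\bar x .
\]
Hence $e(M/A\bar x)<e(M)$, and $\beta(I+Ax)>\beta(I)$ by \eqref{eq:ebeta}. If
$x\in I$, these two numbers are equal. Therefore $x\notin I$ if and only if
\[
 \dim\gr_k(I_D+F_Dx)>\beta(I)\lambda^k\qquad\text{for some }k,D .
\]
The number $\beta(I)$ is a fixed element of $\Q(\theta)$, so each of these
inequalities can be tested. We search for such a pair $k,D$ and, in parallel,
for a $D$ with $x\in I_D$.
\end{proof}

\begin{lemma}\label{lem:alg2}
Let $M$ be finitely presented and infinite-dimensional. Suppose that for each
$x\in M$ one of $Ax$ and $M/Ax$ is finite-dimensional. Then $M$ has a decidable
word problem.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:coh} we can fix a finite basis of $M_{\mathrm{fin}}$.
Given $x$, search for an expression of $x$ in this basis. In parallel, search
for a $d$ with $F_{d+1}M\subseteq F_dM+Ax$; such a $d$ exists if and only if
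$M/Ax$ is finite-dimensional. Exactly one of the searches succeeds. In the first
case the coordinates tell whether $x=0$. In the second case $x\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Remark~\ref{rem:small} we may assume $n\geq5$. Part i) is contained in
Proposition~\ref{prop:coh}.

For ii) let $M$ be finitely presented. By Lemma~\ref{lem:slow} there is a
longest chain $0=M_0\subseteq\dots\subseteq M_r\subseteq M$ of finitely
generated submodules whose factors $M_i/M_{i-1}$ are slow and
infinite-dimensional. Define $M_{r+1}$ by
$M_{r+1}/M_r=(M/M_r)_{\mathrm{fin}}$, and let $M_{r+2}=M$. By
Proposition~\ref{prop:coh}, all $M_i$ are finitely generated and all factors are
finitely presented.

The first $r$ factors satisfy the hypothesis of Lemma~\ref{lem:alg2}, since
otherwise the chain could be refined. The factor $M_{r+1}/M_r$ is
finite-dimensional. Every slow submodule of $M/M_r$ is finite-dimensional, since
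otherwise the chain could be prolonged. The preimage in $M/M_r$ of a slow
submodule of $M/M_{r+1}$ is slow. Hence $M/M_{r+1}$ satisfies the hypothesis of
Lemma~\ref{lem:alg1}. So every factor has a decidable word problem.

Given $x\in M_i$ in terms of the generators of $M_i$, decide whether
$x\in M_{i-1}$. If not, then $x\neq0$. Otherwise find an expression for $x$ in
the generators of $M_{i-1}$ by enumeration, and repeat. We have $x=0$ exactly
when this process reaches $M_0$.
\end{proof}

\section{Free orthogonal quantum groups}\label{sec:orth}

Let $A_o(n)$ be the $\K$-algebra with generators $u_{ij}$, $1\leq i,j\leq n$,
and relations $\sum_ku_{ik}u_{jk}=\sum_ku_{ki}u_{kj}=\delta_{ij}$.

\begin{theorem}
For $n\geq3$, Theorems~\ref{thm:main}, \ref{thm:iso} and \ref{thm:growth} hold
for $A_o(n)$, with $\theta+\theta^{-1}=n$, $\lambda=\theta^2$, $c=1$ and
$\Q(\theta)=\Q(\sqrt{n^2-4})$.
\end{theorem}

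\begin{proof}
Put $q=\theta$ and $d_k=[k+1]$. Again $\theta>2$ is a quadratic irrational, and
\eqref{eq:dk} and \eqref{eq:norm} hold, now with $\gamma=\theta^{-1}$. The free
orthogonal quantum group has the fusion rules of $SU(2)$, with $u$ as the
fundamental representation \cite{Ban96}. This gives \eqref{eq:pw}. Over $\C$ the
algebra $A_o(n)$ is Calabi--Yau of dimension three \cite{CHT}, which gives
Lemma~\ref{lem:res}.

In Section~\ref{sec:primer} take
$B=\K\langle x_1,\dots,x_n\rangle/(\sum_ix_i^2)$ and $P_h=B_h$. Every subspace
is a block subspace, with $XU=U^{\oplus n}$ and $|U|=\dim U$. The maps are
$\iota(b)=(x_ib)_i$ and $\pi((b_i)_i)=\sum_ix_ib_i$. The proofs of
Lemma~\ref{lem:half} and Proposition~\ref{prop:gr} are unchanged, with the
leading forms of the new relations.

The only difference is that now $U^+=B_1U$, so one step replaces two half steps.
This affects two places. In Lemma~\ref{lem:erosion} we have $t=d+1$ and
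$J_k=U_k$. The final formulas in its two parts become
\[
 \dim U_{k+1}-\theta\dim U_k=q\eps(J_{k+1}),\qquad
 v_{k+1}\geq\frac{[d-k]}{[d-k+1]}v_k\geq\theta^{-1}(1-\lambda^{k-d})v_k .
\]
In Proposition~\ref{prop:gap} all sizes are integers. Its proof gives
$\max(\eps_1,\eps_2)\geq1/q$, and so $\psi(U)\geq q\max(\eps_1,\eps_2)\geq1$.
The remaining arguments use only these statements and the fact that the
relations have degree at most two.
\end{proof}

\section{Outlook and future work}

The algorithm of Section~\ref{sub:alg} is built from a chain of submodules,
finitely many finite bases and one quadratic number. We do not know whether
these data can be computed from a presentation. A positive answer would give a
single algorithm for all linear systems over $\QS_n$. Already the problem of
deciding whether a finitely presented module is zero is left open by our
method.

Our proofs also give no degree bounds. It would be useful to know whether
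$\gr I$ is finitely generated whenever $I$ is, and whether the degrees needed to
express an element of $I$ in the generators grow linearly with its degree.

Finally, coherence was deduced from the Calabi--Yau property, quadratic
relations and Lemma~\ref{lem:chain} alone. The same route is therefore open for
any other such algebra whose balls are isoperimetric in the sense of
Theorem~\ref{thm:iso}.

\begin{thebibliography}{99}

\bibitem{Ban96} T.~Banica.
Th\'eorie des repr\'esentations du groupe quantique compact libre $O(n)$.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 322:241--244, 1996.

\bibitem{Ban99} T.~Banica.
Symmetries of a generic coaction.
\emph{Math. Ann.}, 314:763--780, 1999.

\bibitem{BB} T.~Banica and J.~Bichon.
Quantum groups acting on 4 points.
\emph{J. Reine Angew. Math.}, 626:75--114, 2009.

\bibitem{BGP} I.~N. Bernstein, I.~M. Gelfand, and V.~A. Ponomarev.
Coxeter functors and Gabriel's theorem.
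\emph{Russian Math. Surveys}, 28(2):17--32, 1973.

\bibitem{BFG} J.~Bichon, U.~Franz, and M.~Gerhold.
Homological properties of quantum permutation algebras.
\emph{New York J. Math.}, 23:1671--1695, 2017.

\bibitem{Bieri} R.~Bieri.
\emph{Homological dimension of discrete groups}.
Queen Mary College Mathematics Notes, 1976.

\bibitem{Cohn} P.~M. Cohn.
\emph{Free ideal rings and localization in general rings}.
Cambridge University Press, 2006.

\bibitem{CHT} B.~Collins, J.~H\"artel, and A.~Thom.
Homology of free quantum groups.
\emph{C. R. Math. Acad. Sci. Paris}, 347:271--276, 2009.

\bibitem{DAd} M.~D'Adderio.
On isoperimetric profiles of algebras.
\emph{J. Algebra}, 322:177--209, 2009.

\bibitem{DS} J.~van Dobben de Bruyn and W.~Slofstra.
An Adian--Rabin theorem for quantum automorphism groups of graphs.
arXiv:2610.40590, 2026.

\bibitem{Eis} D.~Eisenbud.
\emph{Commutative algebra with a view toward algebraic geometry}.
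Springer, 1995.

\bibitem{Elek} G.~Elek.
The amenability of affine algebras.
\emph{J. Algebra}, 264:469--478, 2003.

\bibitem{HN} G.~Harder and M.~S. Narasimhan.
On the cohomology groups of moduli spaces of vector bundles on curves.
\emph{Math. Ann.}, 212:215--248, 1975.

\bibitem{JL} A.~Jaikin-Zapirain and M.~Linton.
On the coherence of one-relator groups and their group algebras.
\emph{Ann. of Math. (2)}, 201:909--959, 2025.

\bibitem{Kuz} A.~V. Kuznetsov.
Algorithms as operations in algebraic systems.
\emph{Uspekhi Mat. Nauk}, 13(3):240--241, 1958.

\bibitem{Laz} D.~Lazard.
Autour de la platitude.
\emph{Bull. Soc. Math. France}, 97:81--128, 1969.

\bibitem{Mih} K.~A. Mihailova.
The occurrence problem for direct products of groups.
\emph{Dokl. Akad. Nauk SSSR}, 119:1103--1105, 1958.

\bibitem{Min} H.~Minamoto.
Ampleness of two-sided tilting complexes.
\emph{Int. Math. Res. Not.}, 2012(1):67--101, 2012.

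\bibitem{Pio05} D.~Piontkovski.
Linear equations over noncommutative graded rings.
\emph{J. Algebra}, 294:346--372, 2005.

\bibitem{Pio08} D.~Piontkovski.
Coherent algebras and noncommutative projective lines.
\emph{J. Algebra}, 319:3280--3290, 2008.

\bibitem{SW} L.~Schmitz and M.~Wack.
Finite Gr\"obner bases for quantum symmetric groups.
arXiv preprint, March 2025.

\bibitem{Scott} G.~P. Scott.
Finitely generated 3-manifold groups are finitely presented.
\emph{J. London Math. Soc. (2)}, 6:437--440, 1973.

\bibitem{Slo} W.~Slofstra.
Tsirelson's problem and an embedding theorem for groups arising from non-local
games.
\emph{J. Amer. Math. Soc.}, 33:1--56, 2020.

\bibitem{Wang} S.~Wang.
Quantum symmetry groups of finite spaces.
\emph{Comm. Math. Phys.}, 195:195--211, 1998.

\end{thebibliography}

\end{document}
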